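\documentclass{amsart}
\usepackage[height=8.5in,width=6in,centering]{geometry}
\usepackage{amsmath,amssymb,mathrsfs}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\sfG}{\mathsf G}\newcommand{\sfH}{\mathsf H}
\newcommand{\R}{\mathbb R}\newcommand{\C}{\mathbb C}\newcommand{\Z}{\mathbb Z}
\newcommand{\Ci}{\mathcal C^\infty}\newcommand{\Cc}{\mathcal C^\infty_{\mathrm c}}
\newcommand{\calA}{\mathcal A}\newcommand{\calB}{\mathcal B}
\newcommand{\scrV}{\mathscr V}\newcommand{\one}{\mathbf 1}
\newcommand{\Hom}{\operatorname{Hom}}\newcommand{\End}{\operatorname{End}}
\newcommand{\Mat}{\operatorname{Mat}}\newcommand{\Pol}{\operatorname{Pol}}
\newcommand{\tr}{\operatorname{tr}}\newcommand{\supp}{\operatorname{supp}}
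\newcommand{\wt}{\widetilde}

\title[Reconstruction of proper Lie groupoids]{On the reconstruction of proper Lie groupoids from their convolution algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove that an effective proper Lie groupoid is determined up to Morita equivalence by its smooth convolution algebra. No involution, coproduct or commutative subalgebra has to be given. In particular, a compact group action with trivial principal isotropy is determined as a stack by its crossed product, and also by the linear category of its equivariant vector bundles, without the tensor product. We localize an equivalence of algebras over the orbit space, recover the tensor product from its leading term at each stalk, and deform the equivalence stratum by stratum until it comes from the groupoids. The deformation cannot be avoided: the crossed product for $Sp(1)$ acting on the quaternions has automorphisms which are not geometric.
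\end{abstract}
\maketitle

\section*{Introduction}

Let $M$ be a smooth manifold. The algebra $\Ci(M)$ determines $M$, so the geometry of $M$ can be sought in this algebra. The model result is Connes' identification of its Hochschild homology with differential forms \cite{Con}. Noncommutative geometry treats the orbit space of a Lie groupoid in the same way. It replaces $\Ci(M)$ by the convolution algebra and studies Morita invariants of that algebra, such as Hochschild and cyclic homology. In this paper we ask whether the starting point of this programme remains valid: does the convolution algebra determine the groupoid?

We consider proper Lie groupoids, which include orbifolds and proper Lie group actions. Such a groupoid is called \emph{effective} if each isotropy group acts faithfully on the normal space to its orbit. Equivalently, the generic isotropy group is trivial. Some hypothesis of this kind is necessary. The groups $\Z/4$ and $\Z/2\times\Z/2$ have the same complex group algebra, and the gerbe duality of Tang and Tseng \cite{TT} gives further coincidences among noneffective orbifolds.

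Let us first explain the case of a finite group $\Gamma$ acting faithfully on a compact connected manifold $M$. The center of $\Ci(M)\rtimes\Gamma$ is $\Ci(M)^\Gamma$, and by a theorem of Watts \cite{Wat} this ring already determines the orbifold. The argument breaks down for isotropy groups of positive dimension. The actions of $O(1)$ on $\R$, of $U(1)$ on $\C$ and of $Sp(1)$ on $\mathbb H$ all have the same ring of invariant functions. The convolution algebra knows the equivariant vector bundles and the maps between them, but it does not come with their tensor product, which is the input of Tannaka duality. Our main result shows that nothing is lost nevertheless.\vspace{2mm}

\noindent\textbf{Theorem \ref{thm:main}.}
\textit{Two effective proper Lie groupoids $\sfG$ and $\sfH$ are Morita equivalent if and only if the algebras $\Cc(\sfG)$ and $\Cc(\sfH)$ are Morita equivalent. In particular, they are Morita equivalent if these algebras are isomorphic as abstract $\C$-algebras.}\vspace{2mm}

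Thus the inertia space, the cohomology ring of the classifying space and the tensor category of representations are all invariants of the algebra. Smoothness is essential here, since the $C^*$-completions do not even distinguish exotic spheres. For group actions we obtain a Tannaka--Krein theorem with no tensor product in the hypothesis.\vspace{2mm}

\noindent\textbf{Theorem \ref{thm:actions}.}
\textit{Let compact Lie groups $G$ and $H$ act on manifolds $M$ and $N$ with trivial principal isotropy. Then $G\ltimes M$ and $H\ltimes N$ are Morita equivalent if and only if the categories of equivariant complex vector bundles are equivalent as $\C$-linear categories.}\vspace{2mm}

Our starting point is the convolution sheaf on the orbit space, introduced by Pflaum, Posthuma and Tang \cite{PPT}. They localize Hochschild homology over the orbit space and reduce each stalk to a linear action of a compact group. We follow the same path with a Morita equivalence in place of a Hochschild chain. Section \ref{sec:loc} turns it into an equivalence between sheaves of categories of vector bundles. Section \ref{sec:stalk} passes to its leading term along a stratum and corrects that term so that it preserves adjoints. The commutativity of the normal coordinates then forces it to preserve tensor products. Section \ref{sec:global} carries out these deformations globally.

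One might expect the original equivalence to be geometric already. We show in Proposition \ref{prop:exotic} that this fails for $Sp(1)$ acting on $\mathbb H$. This local model also plays an exceptional role in Schwarz's work on lifting homotopies \cite{Sch2}.

Earlier reconstruction theorems for groupoids use additional data: a Cartan subalgebra in Renault's theorem \cite{Ren}, a Hopf algebroid structure in Mr\v cun's duality \cite{Mrc}, and the tensor product in Trentinaglia's duality for proper Lie groupoids \cite{Tre}. Without such data, the closest results we know are those for orbifolds \cite{Wat} and for linear circle actions \cite{CDGMW}. Several ideas in our proof come from elsewhere. The rescaling is that of the uniqueness proof for tubular neighborhoods. The correction of the involution is Cartan's argument for the conjugacy of compact real forms. The principle that a unitary symmetry which preserves commutation relations must be classical underlies the work of Goswami and Joardar on quantum symmetries of manifolds \cite{GJ,Gos}.

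We do not classify the convolution algebras of noneffective groupoids, and we do not treat nonproper ones. Our results are independent of Brylinski's conjecture on Hochschild homology, which is studied in \cite{PPT}.

\section{The convolution sheaf and its vector bundles}

Throughout, $\sfG\rightrightarrows M$ and $\sfH\rightrightarrows N$ are Hausdorff, second countable, proper Lie groupoids with smooth left Haar systems $(\lambda^x)$. We write $\mathsf s,\mathsf t$ for source and target. Functions and vector bundles are complex. The orbit spaces $X$ and $Y$ carry the sheaves of invariant smooth functions, and a \emph{diffeomorphism} $X\to Y$ is an isomorphism of these ringed spaces. The algebras $A=\Cc(\sfG)$ and $B=\Cc(\sfH)$ have the product
\[
 (a_1a_2)(g)=\int a_1(h)\,a_2(h^{-1}g)\,d\lambda^{\mathsf t(g)}(h)
\]
and their usual LF-topology. They have approximate identities. Hence a product of dense ideals is dense, and a dense ideal has zero annihilator.

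We use the linearization theorem \cite{Zun,CS} in the following form. Let $G$ be the isotropy group of a point and $V$ the normal space to its orbit. Then the restriction of $\sfG$ to a suitable slice through the point is isomorphic to $G\ltimes V$. It is Morita equivalent to the restriction of $\sfG$ over a neighborhood $V/G$ of the orbit in $X$. We call $(G,V)$ a \emph{chart} centered at the orbit. If $\sfG$ is effective, the principal orbit theorem shows that the orbits with trivial isotropy form a dense open manifold $X^\circ\subset X$.

A \emph{Morita equivalence} between $\sfG$ and $\sfH$ is a manifold $Z$ with commuting actions of the two groupoids, along maps $j_M:Z\to M$ and $j_N:Z\to N$, such that $j_N$ is a principal $\sfG$-bundle and $j_M$ is a principal $\sfH$-bundle. For the algebras we use the following weak notion.

\begin{definition}\label{def:morita}
The algebras $A$ and $B$ are \emph{Morita equivalent} if there are bimodules $P,Q$ and pairings $P\times Q\to A$, $Q\times P\to B$ which make $\left(\begin{smallmatrix}A&P\\ Q&B\end{smallmatrix}\right)$ an associative $\C$-algebra, such that the ideals $PQ\subset A$ and $QP\subset B$ are dense.
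\end{definition}

No topology on $P$ or $Q$ is required. The definition therefore covers bornological Morita equivalences as well as arbitrary algebra isomorphisms. Equivalences between the real convolution algebras are covered by complexification. The following is the smooth form of a result of Muhly, Renault and Williams \cite{MRW}.

\begin{proposition}\label{prop:easy}
Morita equivalent groupoids have Morita equivalent convolution algebras.
\end{proposition}

\begin{proof}
The convolution algebra of the linking groupoid $\sfG\sqcup Z\sqcup Z^{\mathrm{op}}\sqcup\sfH$ has the required matrix form, with $P=Q=\Cc(Z)$. The pairing into $A$ restricts a function on $Z\times Z$ to $Z\times_NZ$ and then integrates along the fibers of the surjective submersion $Z\times_NZ\to\sfG$. Both operations are continuous and surjective, and $P\otimes Q$ is dense in $\Cc(Z\times Z)$. The other pairing is treated in the same way.
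\end{proof}

For open $U\subset X$, let $\calA(U)$ be the algebra of smooth functions on $\sfG|_U$ whose support is compact over each compact subset of $U$. This is the \emph{convolution sheaf} of \cite{PPT}. It is the localization of the $\Ci(X)$-module $A$ over $X$. Let $\scrV_\sfG(U)$ be the category of representations of $\sfG|_U$ on smooth vector bundles of finite rank, with smooth equivariant bundle maps as morphisms. These categories form a stack on $X$. We denote the trivial line bundle by $\one$.

We need a local Serre--Swan theorem. Regard the idempotent matrices over $\calA(U)$ as a category, with $\Hom(e,e')=e'\Mat(\calA(U))\,e$.

\begin{proposition}\label{prop:swan}
There are fully faithful $\Ci(U)$-linear functors $e\mapsto E(e)$ from idempotent matrices over $\calA(U)$ to $\scrV_\sfG(U)$, compatible with restriction. Every representation is, locally on $X$, isomorphic to some $E(e)$.
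\end{proposition}

\begin{proof}
The groupoid acts by left translation on the spaces $\mathcal H_x=L^2(\mathsf t^{-1}(x),\lambda^x)$. An element $a\in\calA(U)$ acts on $\mathcal H_x$ by the kernel $a(g^{-1}h)$. By properness, this identifies $\calA(U)$ with the algebra of equivariant families of smooth kernels which are compactly supported, locally uniformly in $x$.

An idempotent $e\in\Mat_n(\calA(U))$ acts by compact operators, so $E(e)_x=e\mathcal H_x^n$ has finite dimension. This dimension is the trace of $e$ on $\mathcal H^n_x$, which is continuous in $x$ and hence locally constant. Near each point we can therefore choose a frame $e\phi_1,\dots,e\phi_k$ with $\phi_i\in\Cc(\sfG)^n$. The Gram matrices are smooth, so these frames make $E(e)$ a smooth representation. In such a frame the kernel of $e$ is $\sum_i(e\phi_i)(g)\,\phi_i'(h)$ with smooth $\phi_i'$. It follows that a smooth equivariant map $E(e)\to E(e')$, composed with $e$, has a kernel of the above kind, and conversely. This proves full faithfulness.

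Given a representation $E$, choose an invariant Hermitian metric and compactly supported sections $\xi_1,\dots,\xi_n$ spanning $E_{x_0}$. Define an equivariant map $v:E_x\to\mathcal H_x^n$ by $(v\zeta)_i(g)=\langle g\xi_i(\mathsf sg),\zeta\rangle$. It is injective over a neighborhood of the orbit of $x_0$. There $e=v(v^*v)^{-1}v^*$ is an idempotent over $\calA$ with $E(e)\cong E$.
\end{proof}

\section{Localization of a Morita equivalence}\label{sec:loc}

From now on $\sfG$ and $\sfH$ are effective.

\subsection{Linear equivalences}

\begin{definition}
A \emph{linear equivalence} from $\sfG$ to $\sfH$ is a diffeomorphism $\varphi:X\to Y$ together with an equivalence of stacks $\Phi:\scrV_\sfG\to\varphi^{-1}\scrV_\sfH$ which is linear over smooth functions on $X$.
\end{definition}

No compatibility with tensor products or metrics is assumed.

\begin{theorem}\label{thm:localization}
If $A$ and $B$ are Morita equivalent, there is a linear equivalence from $\sfG$ to $\sfH$.
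\end{theorem}

The first step is to recognize the functions on the orbit space.

\begin{lemma}\label{lem:center}
Let $I\subset B$ be a dense ideal. Every $B$-bimodule map $c:I\to B$ is multiplication by a unique function in $\Ci(Y)$.
\end{lemma}

\begin{proof}
For $b,b'\in I$ and $b''\in B$ we have $c(b)b''b'=bb''c(b')$. Over an orbit $\mathcal O$ with trivial isotropy, $\sfH$ is the pair groupoid, and $b''$ restricts to an arbitrary element of $\Cc(\mathcal O\times\mathcal O)$. Thus $c(b)\otimes b'=b\otimes c(b')$ as functions on $\mathcal O^4$. Hence $c(b)=f(\mathcal O)\,b$ over $\mathcal O$, with a scalar $f(\mathcal O)$ independent of $b$.

Given any $y\in N$, density provides $b\in I$ which is nonzero at the unit of $y$. The quotient $c(b)/b$, evaluated on units, extends $f$ smoothly near $y$. Since $Y^\circ$ is dense, these extensions agree, are invariant, and satisfy $c(b)=fb$ everywhere.
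\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:localization}]
The ideal $I=QAP$ contains $(QP)^2$, so it is dense. For $f\in\Ci(X)$ and $b=\sum q_ia_ip_i$ put $c_f(b)=\sum q_i(fa_i)p_i$. Since $f$ commutes with $A$,
\[
 c_f(b)\cdot qap=b\cdot q(fa)p .
\]
As $I$ has zero annihilator, $c_f$ is well defined. It is a bimodule map, so Lemma \ref{lem:center} gives $\hat f\in\Ci(Y)$ with
\begin{equation}\label{eq:center}
 q(fa)p=\hat f\,qap .
\end{equation}
The map $f\mapsto\hat f$ is a unital algebra homomorphism. Multiplying \eqref{eq:center} by elements of $P$ on the left and of $Q$ on the right shows that the symmetric construction is its inverse. All characters of $\Ci(X)$ and $\Ci(Y)$ are evaluations at points, by the usual argument with a proper smooth function. Hence $\hat f=f\circ\varphi^{-1}$ for a diffeomorphism $\varphi$, which we use to identify $X$ with $Y$.

Replace $P$ by $APB$ and $Q$ by $BQA$, and then divide both by the elements all of whose pairings vanish. The new ideals contain $(PQ)^5$ and $(QP)^5$, so they are still dense. By \eqref{eq:center} and its symmetric version, the rule $f\cdot apb=(fa)pb$ and its analogue on $Q$ make $\left(\begin{smallmatrix}A&P\\ Q&B\end{smallmatrix}\right)$ an algebra over $\Ci(X)$. Localizing it gives a sheaf of algebras $\mathcal L$ whose corners are the convolution sheaves $\calA$ and $\calB$.

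Let $e$ be an $n\times n$ idempotent over $\calA$, defined near the orbit of $x$. The map $\Mat_n(A)\to\End(E(e)_x)$ sending $a$ to $eae$ is continuous, and its finite-dimensional image contains the identity. By density there are matrices $p$ over $P$ and $q$ over $Q$ such that $epqe$ is the identity at $x$. It is then invertible in $\End(e)$ near the orbit. Put $p_1=(epqe)^{-1}p$ and $q_1=qe$. Then $p_1q_1=e$, and $q_1p_1$ is an idempotent over $\calB$ which is isomorphic to $e$ over $\mathcal L$. The same holds with $\calA$ and $\calB$ interchanged.

Consider the prestack whose objects are the idempotents over $\calA$ or $\calB$, with morphisms taken in $\mathcal L$. By Proposition \ref{prop:swan} and the preceding paragraph, both $\scrV_\sfG$ and $\scrV_\sfH$ are stackifications of it.
\end{proof}

\subsection{Geometric equivalences}

Let $(\varphi,\Phi)$ be a linear equivalence. Germs of representations at an orbit are classified by representations of the isotropy group. An orbit therefore lies in $X^\circ$ exactly when there is just one indecomposable germ, and so $\varphi(X^\circ)=Y^\circ$. Over $X^\circ$, representations are simply vector bundles on $X^\circ$. Since $\Phi(\one)$ has commutative endomorphisms, it is a line bundle. After tensoring $\Phi$ with its inverse we may fix an identification $\Phi(\one)=\one$. All linear equivalences below are normalized in this way.

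The isomorphism $\Hom(\one,E)\to\Hom(\one,\Phi E)$ now defines isomorphisms of vector bundles
\[
 \iota_E:E\longrightarrow\Phi E\quad\text{over }X^\circ,\qquad\text{with}\quad \Phi(f)=\iota_F\,f\,\iota_E^{-1}\quad\text{for }f:E\to F .
\]

\begin{lemma}\label{lem:trace}
For an endomorphism $f$ one has $\tr\Phi(f)=\tr(f)\circ\varphi^{-1}$. A morphism $f$ vanishes over an orbit if and only if $\Phi(f)$ vanishes over the corresponding orbit.
\end{lemma}

\begin{proof}
The first claim holds over $X^\circ$, hence everywhere. For the second, $f$ vanishes at a point if and only if $\tr(gf)$ vanishes there for all morphisms $g$, as one sees by taking $g=f^*$.
\end{proof}

Let $Z^\circ\subset M\times N$ consist of the pairs with trivial isotropy whose orbits correspond under $\varphi$. We can view $\iota_E$ as a family of isomorphisms $E_x\to(\Phi E)_y$ for $(x,y)\in Z^\circ$. If $Z$ is a Morita equivalence inducing $\varphi$, then $(j_M,j_N)$ identifies a dense open part of $Z$ with $Z^\circ$.

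\begin{definition}
We call $\Phi$ \emph{geometric} over an open set $U\subset X$ if there is a Morita equivalence $Z$ between $\sfG|_U$ and $\sfH|_{\varphi(U)}$ which induces $\varphi$ and has the following property. For every representation $E$ over an open subset of $U$, the map $\iota_E$ extends to a smooth isomorphism $j_M^*E\to j_N^*\Phi E$.
\end{definition}

\begin{proposition}\label{prop:glue}
If $\Phi$ is geometric near every point of $X$, then $\sfG$ and $\sfH$ are Morita equivalent.
\end{proposition}

\begin{proof}
We show that $Z$ is unique where it exists. Over a chart, choose $E$ on whose fibers all isotropy groups act faithfully. The extension of $\iota_E$ maps $Z$ into the vector bundle with fiber $\Hom(E_x,(\Phi E)_y)$ at $(x,y)\in M\times N$. This map is proper, since $(j_M,j_N)$ is proper.

The fibers of $(j_M,j_N)$ are torsors under the isotropy groups of $\sfG$, and the kernel of its differential is tangent to these fibers. Faithfulness thus makes our map an injective immersion. It embeds $Z$ onto the closure of the graph of $\iota_E$, which depends only on $\Phi$.

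For any two choices of $Z$, the identity of $Z^\circ$ consequently extends to a unique diffeomorphism, which is equivariant by density. The local Morita equivalences therefore glue.
\end{proof}

\section{Rigidity at a stalk}\label{sec:stalk}

Fix an orbit outside $X^\circ$, and charts $(G,V)$ and $(G',V')$ centered at this orbit and at its image. Choose invariant inner products and write $V=V_0\oplus W$ with $V_0=V^G$. Points of $V$ are written $v=(z,w)$. The group $G$ acts faithfully on $W\neq0$. The same notation with primes is used for $V'$.

Let $\Omega=D\times D_1\subset V_0\times W$ be a product of balls around the origin, so small that $\varphi(\Omega/G)=\Omega'/G'$ for an invariant open set $\Omega'\subset V'$. In tensor products we write $W$ also for its complexification.

\subsection{Reduction to a homogeneous equivalence}

For a finite-dimensional unitary representation $\sigma$ of $G$, let $E_\sigma=\Omega\times\sigma$. Every equivariant bundle on $\Omega$ is of this form. In particular, each constant bundle $E_\rho$ on $\Omega'$ is isomorphic to some $\Phi E_\sigma$. Comparing germs at the origin shows that this gives a bijection between the irreducible representations of $G$ and $G'$. For each $\sigma$ we may thus fix a unitary representation $\sigma'$ of $G'$ and an isomorphism $\Phi E_\sigma\cong E_{\sigma'}$ over $\Omega'$, with $\one'=\one$.

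Now $\Phi$ sends smooth equivariant maps with values in $\Hom(\sigma,\rho)$ to maps with values in $\Hom(\sigma',\rho')$. Every equivariant bundle is locally a summand of a constant one. Conversely, therefore, linear isomorphisms of these sheaves of maps which respect composition define a linear equivalence.

A special role is played by the tautological morphisms
\[
 \tau_\sigma:E_\sigma\to E_{W\otimes\sigma},\qquad\tau_\sigma(z,w)\zeta=w\otimes\zeta .
\]

\begin{lemma}\label{lem:order}
The map $\varphi$ restricts to a diffeomorphism $z\mapsto z'$ from $D$ onto $D'=\Omega'\cap V_0'$. A morphism $f$ vanishes to order $k$ along $D$ if and only if $\Phi(f)$ vanishes to order $k$ along $D'$.
\end{lemma}

\begin{proof}
The components of $\tau_\one$ show that $D$ is the common zero set of all morphisms $\one\to E_\sigma$ with $\sigma$ irreducible and nontrivial. The same holds for $D'$, so the first claim follows from Lemma \ref{lem:trace}. By Taylor's formula, a morphism vanishing to order $k\geq1$ is locally the composite of $k$ tautological morphisms and one further morphism. Its image is then a composite with $k$ factors vanishing on $D'$. The same argument applies to $\Phi^{-1}$.
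\end{proof}

\begin{lemma}\label{lem:criterion}
The equivalence $\Phi$ is geometric near $(z,0)$ if and only if, near $(z',0)$,
\begin{equation}\label{eq:geometric}
 \Phi(f)=u_\rho^{-1}\,(f\circ\psi)\,u_\sigma\qquad\text{for all }f:E_\sigma\to E_\rho .
\end{equation}
Here $\psi$ is a local diffeomorphism from $V'$ to $V$, equivariant for an isomorphism $\vartheta:G'\to G$, and the $u_\sigma$ are smooth equivariant maps into the isomorphisms $\sigma'\to\sigma$.
\end{lemma}

\begin{proof}
Given $Z$, choose a point of it above $(z,0)$ and $(z',0)$. Its stabilizer in $G\times G'$ is the graph of an isomorphism $\vartheta$. By Bochner's linearization theorem, the submersion $Z\to V'$ has a local section through this point which is equivariant for the stabilizer. Let $\psi$ be its composite with $Z\to V$. The tangent space to the $G$-orbit maps to zero in $V$, so $\psi$ is a submersion. By symmetry $\dim V=\dim V'$, so $\psi$ is a local diffeomorphism. The inverses of the extended maps $\iota_{E_\sigma}$ give the $u_\sigma$.

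Conversely, divide all $u_\sigma$ by the invariant function $u_\one$. Let $Z$ be the Morita equivalence defined by $(\vartheta,\psi)$. Formula \eqref{eq:geometric} for $\sigma=\one$ shows that $u_\rho^{-1}$ extends $\iota_{E_\rho}$. The extension property passes to direct summands.
\end{proof}

Put $\delta_t(z,w)=(z,tw)$ and $\wt\Omega=\{(v,t)\in V\times\R\mid\delta_tv\in\Omega\}$, and define $\wt\Omega'$ likewise. For $t\neq0$ we conjugate $(\varphi,\Phi)$ by the dilations. This gives $\varphi_t=\delta_t^{-1}\varphi\,\delta_t$ and a linear equivalence $\Phi_t$. Let $\Pol^k(\sigma,\rho)$ be the finite-dimensional space of equivariant polynomial maps $W\to\Hom(\sigma,\rho)$ which are homogeneous of degree $k$.

\begin{proposition}\label{prop:rescale}
The family $(\varphi_t,\Phi_t)$ extends across $t=0$ to a linear equivalence $(\wt\varphi,\wt\Phi)$ from $G\ltimes\wt\Omega$ to $G'\ltimes\wt\Omega'$ which preserves $t$. At $t=0$ it induces linear isomorphisms
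\[
 \Phi_z:\Pol^k(\sigma,\rho)\longrightarrow\Pol^k(\sigma',\rho'),\qquad z\in D,
\]
which depend smoothly on $z$ and respect composition and traces.
\end{proposition}

\begin{proof}
Let $f$ be an equivariant polynomial on $V$ which is homogeneous of degree $k$ in $w$. Then
\begin{equation}\label{eq:rescale}
 \Phi_t(f)(z',w')=t^{-k}\,\Phi(f)(z',tw').
\end{equation}
By Lemma \ref{lem:order} this extends smoothly to $\wt\Omega'$. At $t=0$ it is a homogeneous polynomial of degree $k$ in $w'$.

Apply this to the coordinates $z$ and to homogeneous generators of the invariant polynomials on $W$. By Theorem \ref{thm:schwarz}, $\varphi_t^{-1}$ extends to a smooth map $\wt\Omega'/G'\to(V\times\R)/G$. At $t=0$ its $z$-coordinate is the point of $D$ corresponding to $z'$, so it takes values in $\wt\Omega/G$. The same holds for $\varphi_t$, and the two extensions are mutually inverse by density.

A general morphism $f$ is locally a sum $\sum c_if_i$ with $c_i$ smooth and invariant and $f_i$ as above, again by Theorem \ref{thm:schwarz}. Hence the family $\Phi_t(f)$ extends smoothly, as $\sum(c_i\circ\wt\varphi^{-1})\,\wt\Phi(f_i)$. The extension is unique, so it respects composition and traces. The construction for $\Phi^{-1}$ gives the inverse. The last assertion follows from \eqref{eq:rescale}.
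\end{proof}

We will restrict such equivalences to hypersurfaces. Let $\Sigma\subset\wt\Omega$ and $\Sigma'\subset\wt\Omega'$ be graphs of smooth invariant real functions on invariant open subsets of $V$ and $V'$, and suppose that $\wt\varphi(\Sigma/G)=\Sigma'/G'$. Then every linear equivalence over $\wt\varphi$ restricts to one between $\Sigma$ and $\Sigma'$. Indeed, a morphism on $\Sigma$ extends to a neighborhood, and by Lemma \ref{lem:trace} the restriction of its image to $\Sigma'$ does not depend on the extension.

\subsection{Restoring the involution}

The spaces $\Pol^k$ carry the pointwise adjoint $*$. They also carry the involution $f^\dagger=\Phi_z^{-1}\big(\Phi_z(f)^*\big)$. Put
\[
 \Delta_z(f)=(f^\dagger)^* .
\]
This is a linear automorphism of each $\Pol^k(\sigma,\rho)$, and it respects composition. Both involutions conjugate the trace, so $\tr\Delta_zf=\tr f$.

For the inner product $\langle f,g\rangle=\int_{|w|=1}\tr(f^*g)$ we have
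\[
 \langle\Delta_zf,f\rangle=\int_{|w|=1}\tr(f^\dagger f)=\int_{|w|=1}\tr\big(\Phi_z(f)^*\Phi_z(f)\big)\circ\varphi_0>0\qquad(f\neq0).
\]
Thus $\Delta_z$ is positive definite, and its real powers $\Delta_z^\mu$ depend smoothly on $(z,\mu)$. A decomposition into eigenvectors shows that these powers also respect composition and preserve the trace.

\begin{lemma}\label{lem:polar}
There is a linear equivalence $\wt\Psi$ over $\wt\varphi$ with the following properties.
\begin{enumerate}
\item At $t=1$ it restricts to $\Phi$.
\item At $t=0$ it restricts to an equivalence $\Psi_0$ which induces the maps $\Psi_z=\Phi_z\Delta_z^{-1/2}$ on the spaces $\Pol^k$. These maps preserve adjoints.
\item If $\Phi$ is geometric near $(z,0)$, then $\wt\Psi$ has the form \eqref{eq:geometric} near each point $(z,0,t)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that an equivariant polynomial $f$ on $W$ vanishes at $w$. Then $\tr(\Delta_z^\mu g\,\Delta_z^\mu f)=\tr(gf)$ vanishes at $w$ for every $g$. Choosing $\Delta_z^\mu g=(\Delta_z^\mu f)^*$ shows that $\Delta_z^\mu f$ vanishes at $w$.

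Hence the value of $\Delta_z^\mu f$ at $w$ depends only on $f(w)$. We may therefore define, for smooth morphisms on $\wt\Omega$,
\[
 \Theta\Big(\sum c_if_i\Big)(z,w,t)=\sum c_i(z,w,t)\,\big(\Delta_z^{(t-1)/2}f_i\big)(w),
\]
where the $c_i$ are invariant and the $f_i$ are polynomials on $W$. This is a linear self-equivalence over the identity of the orbit space. Put $\wt\Psi=\wt\Phi\,\Theta$. Then (1) is clear.

From $\dagger=*\Delta_z$ and $\dagger^2=1$ we get $*\Delta_z^\mu=\Delta_z^{-\mu}*$. Thus
\[
 \Psi_z^{-1}*\Psi_z=\Delta_z^{1/2}\dagger\Delta_z^{-1/2}=\Delta_z^{1/2}*\Delta_z^{1/2}=* ,
\]
which proves (2).

Suppose that \eqref{eq:geometric} holds. The map $\psi$ sends $V_0'$ into $V_0$, so $\delta_t^{-1}\psi\,\delta_t$ extends across $t=0$ to a smooth family of local diffeomorphisms. Together with $u_\sigma\circ\delta_t$, it presents $\wt\Phi$ in the form \eqref{eq:geometric}. Put $h_\sigma=u_\sigma u_\sigma^*$, evaluated at $(z',0)$. Then $\Delta_zf=h_\rho^{-1}fh_\sigma$, and hence $\Delta_z^\mu f=h_\rho^{-\mu}fh_\sigma^{\mu}$. So $\Theta$ only modifies the $u_\sigma$ by smooth factors. This proves (3).
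\end{proof}

\subsection{Recovering the tensor product}

\begin{proposition}\label{prop:rigid}
The equivalence $\Psi_0$ is geometric near every point $(z,0)$ with $z\in D$.
\end{proposition}

\begin{proof}
We write $\Psi$ for $\Psi_z$. All constructions below depend smoothly on $z$. Morphisms of degree zero are called constant.

\textit{Step 1. The inner product.} For an invariant quadratic form $q$ on $W$ put $\ell(q)=\sum_iq(e_i)$, where $(e_i)$ is an orthonormal basis. Define $\ell'$ on $W'$ in the same way. The functional $\ell\circ\Psi^{-1}$ is real on real forms and positive on nonzero nonnegative forms. It is therefore $q\mapsto\tr(qh)$ for a unique invariant symmetric operator $h$ on $W'$. Testing on the spectral projections of $h$ shows that $h$ is positive definite. After the equivariant change of coordinates $h^{1/2}$ on $W'$, we may assume that $\ell'\circ\Psi=\ell$.

\textit{Step 2. Tensoring with $W$.} Every morphism of degree one out of $\sigma$ is $b\,\tau_\sigma$ for a unique constant $b$. The morphism $\Psi(\tau_\sigma)$ has the same universal property. So there is a unique constant isomorphism
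\[
 J_\sigma:(W\otimes\sigma)'\to W'\otimes\sigma'\qquad\text{with}\quad J_\sigma\Psi(\tau_\sigma)=\tau_{\sigma'} .
\]
For constant $b:\sigma\to\rho$ we have $(1\otimes b)\tau_\sigma=\tau_\rho b$. Uniqueness then gives
\begin{equation}\label{eq:natural}
 J_\rho\,\Psi(1\otimes b)=(1\otimes\Psi(b))\,J_\sigma .
\end{equation}

We claim that $J=J_\sigma$ is unitary. For $b\in\End_G(W\otimes\sigma)$ one has $\ell\big(\tr(\tau_\sigma^*b\,\tau_\sigma)\big)=\tr b$. Apply $\Psi$, which preserves adjoints and traces, and use Step 1. This gives
\[
 \tr\Psi(b)=\ell'\Big(\tr\big(\tau_{\sigma'}^*(J^{-1})^*\,\Psi(b)\,J^{-1}\tau_{\sigma'}\big)\Big)=\tr\big(\Psi(b)\,(J^*J)^{-1}\big).
\]
Here $\Psi(b)$ is an arbitrary equivariant endomorphism of $(W\otimes\sigma)'$. Hence $J^*J=1$.

\textit{Step 3. Permutations.} Define unitaries $J_k:(W^{\otimes k})'\to W'^{\otimes k}$ by $J_0=1$ and $J_{k+1}=(1\otimes J_k)J_{W^{\otimes k}}$. For a polynomial morphism $f$ from $W^{\otimes k}$ to $W^{\otimes l}$ put $T(f)=J_l\Psi(f)J_k^{-1}$. Then $T$ is bijective and preserves composition and adjoints. It sends tautological morphisms to tautological morphisms. By \eqref{eq:natural}, it satisfies $T(1\otimes b)=1\otimes T(b)$ for constant $b$.

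The composite of two tautological morphisms sends $\zeta\in W^{\otimes k}$ to $w\otimes w\otimes\zeta$. Its values span $S^2W\otimes W^{\otimes k}$. The antisymmetrizer of the first two factors is thus the largest constant orthogonal projection annihilating this composite. So $T$ preserves it, and with it the flip of the first two factors. Since $T$ commutes with $1\otimes{-}$, it preserves all adjacent transpositions, and hence all permutations.

Now $b\otimes1$ is obtained from $1\otimes b$ by composing with permutations. It follows that $T$ preserves tensor products of constant morphisms. Finally, the bilinear inner product $W\otimes W\to\one$ is the unique symmetric constant morphism whose composite with $\tau_W\tau_\one$ is $\tau_\one^*\tau_\one$. It is therefore preserved as well.

\textit{Step 4. Conclusion.} By Lemma \ref{lem:tannaka} there is, locally in $z$, a smooth family of isometries $L_z:W\to W'$ which induces $T$ on constant morphisms. Moreover, $\vartheta(g')=L_z^{-1}g'L_z$ is an isomorphism $G'\to G$ independent of $z$. Put
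\[
 \psi(z',w')=(z,L_z^{-1}w'),\qquad u_{W^{\otimes k}}=(L_z^{-1})^{\otimes k}J_k .
\]
Then \eqref{eq:geometric} holds for $\Psi_0$ on constant and on tautological morphisms between tensor powers. These generate all polynomial morphisms between tensor powers. In particular $\psi$ induces $\varphi_0^{-1}$, and by Theorem \ref{thm:schwarz} the formula holds for smooth morphisms.

Since $W$ is faithful and self-dual, every $\sigma$ is a summand of a sum of tensor powers. Choose constant maps $i_a:\sigma\to W^{\otimes k_a}$ and $p_a:W^{\otimes k_a}\to\sigma$ with $\sum p_ai_a=1$, and put $u_\sigma=\sum p_a\,u_{W^{\otimes k_a}}\Psi(i_a)$. Then \eqref{eq:geometric} holds in general, and Lemma \ref{lem:criterion} applies.
\end{proof}

\section{Deformation to a geometric equivalence}\label{sec:global}

\subsection{Cutting off the deformation}

We keep the notation of Section \ref{sec:stalk}.

\begin{lemma}\label{lem:cutoff}
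Let $K\subset D$ be compact. There is a linear equivalence $(\varphi^+,\Phi^+)$ from $\sfG$ to $\sfH$ with the following properties.
\begin{enumerate}
\item It agrees with $(\varphi,\Phi)$ outside a compact subset of $\Omega/G$, and $\varphi^+=\varphi$ on $D$.
\item It is geometric near every point of $K$.
\item It is geometric near every point of $D$ near which $\Phi$ is geometric.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $\alpha\in\Cc(D)$ equal to $1$ near $K$, and $\beta\in\Cc((-1,1))$ equal to $1$ near $0$, both with values in $[0,1]$. For small $\varepsilon>0$ put
\[
 \chi(z,w)=1-\alpha(z)\,\beta(|w|^2/\varepsilon^2).
\]
This function on $V$ equals $1$ outside the compact set $C_\varepsilon=\supp\alpha\times\{|w|\leq\varepsilon\}\subset\Omega$. Its graph $\Sigma$ over $\Omega$ lies in $\wt\Omega$. We show that $\Sigma$ corresponds under $\wt\varphi$ to a graph over $\Omega'$.

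Let $m=\Phi(z)$ and $n=\Phi(|w|^2)$, which are smooth invariant functions on $\Omega'$. By Proposition \ref{prop:rescale}, $n$ vanishes to second order along $D'$. Its quadratic part is $|w|^2\circ\varphi_0^{-1}$, which is positive definite. Let $\Omega''$ be the product of a relatively compact neighborhood of $\varphi(\supp\alpha)$ in $D'$ with a sufficiently small ball in $W'$. On $\Omega''\times[0,1]$ we then have
\[
 \kappa(v',t):=\chi(\varphi_t^{-1}v')=1-\alpha\big(m(z',tw')\big)\,\beta\big(\varepsilon^{-2}t^{-2}n(z',tw')\big).
\]
Taylor's formula gives, with constants independent of $\varepsilon$ and with $c>0$,
\[
 t^{-2}n(z',tw')\geq c|w'|^2,\qquad\partial_t\big(t^{-2}n(z',tw')\big)=O(|w'|^3),\qquad\partial_t\,m(z',tw')=O(|w'|).
\]
Hence $1-\kappa$ is supported where $|w'|=O(\varepsilon)$, and $\partial_t\kappa=O(\varepsilon)$.

Take $\varepsilon$ so small that $|\partial_t\kappa|<1$, that $1-\kappa$ has compact support in $\Omega''\times[0,1]$, and that $\varphi_t(C_\varepsilon/G)\subset\Omega''/G'$ for all $t\in[0,1]$. The equation $t=\kappa(v',t)$ then has a unique solution $t=\chi'(v')\in[0,1]$. It is invariant, and smooth by the implicit function theorem. Extend $\chi'$ by $1$ to $\Omega'$, and let $\Sigma'$ be its graph. Over $\Omega''$, the equation for $\chi'$ says exactly that $\Sigma'$ corresponds to $\Sigma$. Elsewhere both lie in $\{t=1\}$, where $\wt\varphi=\varphi$. Thus $\wt\varphi(\Sigma/G)=\Sigma'/G'$.

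Restrict $\wt\Psi$ to these graphs and identify them with $\Omega$ and $\Omega'$. By Lemma \ref{lem:polar}(1), the resulting equivalence is $\Phi$ outside $C_\varepsilon/G$. It therefore glues with $\Phi$ to a global linear equivalence $(\varphi^+,\Phi^+)$. All $\varphi_t$ agree on $D$, which gives (1).

Near $K$ we have $\chi=0$, so there $\Phi^+=\Psi_0$. Now (2) is Proposition \ref{prop:rigid}. In the situation of (3), Lemma \ref{lem:polar}(3) presents $\wt\Psi$ in the form \eqref{eq:geometric}. The equivariant local diffeomorphism in this presentation induces $\wt\varphi^{-1}$, so it carries $\Sigma'$ to $\Sigma$. Restriction presents $\Phi^+$ in the same form.
\end{proof}

\subsection{Induction over the strata}

\begin{theorem}\label{thm:linear}
If there is a linear equivalence between two effective proper Lie groupoids, then they are Morita equivalent.
\end{theorem}

\begin{proof}
We may assume that $X$ is connected. Let $X_d$ be the set of orbits whose normal representation has a fixed subspace of dimension at most $d$. In a chart, this dimension equals $\dim V_0$ on $V_0$. It is larger at $(z,w)$ with $w\neq0$, because the normal vector $w$ is then fixed too. So $X_d$ is closed, and it coincides with $V_0$ in a chart centered at a point of $X_d\setminus X_{d-1}$. Also $X_{-1}=\emptyset$, and $X_d=X$ for $d=\dim X^\circ$.

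Suppose that $(\varphi,\Phi)$ is geometric near every point of $X_{d-1}$. Let $C$ be the set of points of $X_d$ near which it is not geometric. This set is closed, and it is disjoint from $X_{d-1}$ and from $X^\circ$. Cover $C$ by countably many compact sets $K_i\subset D_i$, chosen as follows. Each $D_i$ is a ball around the origin of $V_0$ in a chart centered at a point of $C$, and $\varphi(\overline{D_i})$ lies in a chart centered at the image point. Moreover $\overline{D_i}\subset U_i$, where $(U_i)$ is a locally finite family of open sets in $X$ whose closures avoid $X_{d-1}$.

Starting from $(\varphi,\Phi)$, apply Lemma \ref{lem:cutoff} to $K_1,K_2,\dots$ in turn. None of these steps changes the map of orbit spaces on $X_d$. At step $i$ we can therefore take $\Omega=D_i\times D_1$ with a ball $D_1\subset W$ so small that $\Omega/G$ lies in $U_i$, and its image under the current map lies in $\varphi(U_i)$ and in the chosen chart.

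Both families $(U_i)$ and $(\varphi(U_i))$ are locally finite. Hence the resulting equivalences and their inverses stabilize locally, and they define a linear equivalence in the limit. It is unchanged near $X_{d-1}$. By parts (2) and (3) of the lemma, it is geometric near every point of $X_d$.

After finitely many values of $d$ we obtain a linear equivalence which is geometric near every point. Proposition \ref{prop:glue} completes the proof.
\end{proof}

\begin{theorem}\label{thm:main}
Two effective proper Lie groupoids $\sfG$ and $\sfH$ are Morita equivalent if and only if the algebras $\Cc(\sfG)$ and $\Cc(\sfH)$ are Morita equivalent. In particular, they are Morita equivalent if these algebras are isomorphic as abstract $\C$-algebras.
\end{theorem}

\begin{proof}
Combine Proposition \ref{prop:easy} with Theorems \ref{thm:localization} and \ref{thm:linear}.
\end{proof}

\section{The case of compact group actions}

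\subsection{Crossed products and equivariant bundles}

\begin{theorem}\label{thm:actions}
Let compact Lie groups $G$ and $H$ act on manifolds $M$ and $N$ with trivial principal isotropy. The following are equivalent.
\begin{enumerate}
\item The groupoids $G\ltimes M$ and $H\ltimes N$ are Morita equivalent.
\item The smooth crossed products $\Cc(M)\rtimes G$ and $\Cc(N)\rtimes H$ are Morita equivalent.
\item The categories of equivariant complex vector bundles on $M$ and on $N$ are equivalent as $\C$-linear categories.
\end{enumerate}
\end{theorem}

\begin{proof}
By Theorem \ref{thm:main}, (1) and (2) are equivalent, and (1) clearly implies (3).

Assume (3). A natural endomorphism of the identity functor acts on $\one$ by an invariant function $c$. By naturality it multiplies every invariant section of every bundle by $c$. Such sections span the fibers over free orbits, so the endomorphism is multiplication by $c$. The center of the category is thus $\Ci(M/G)$.

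The equivalence in (3) therefore induces a diffeomorphism of orbit spaces and is linear over it. Localize the modules of morphisms over the orbit space. Every locally defined equivariant bundle is locally a summand of a constant bundle $M\times\sigma$, and likewise on $N$. We thus obtain a linear equivalence, and Theorem \ref{thm:linear} gives (1).
\end{proof}

\begin{corollary}
Let $V$ and $V'$ be real representations of compact Lie groups $G$ and $G'$, with trivial principal isotropy. Their crossed products are Morita equivalent if and only if there is an isomorphism $G\cong G'$ under which $V\cong V'$.
\end{corollary}

\begin{proof}
A Morita equivalence of groupoids preserves isotropy groups and normal representations. Applied at the two origins, it embeds $G$ and $G'$ in each other. The two groups then have the same dimension and the same number of components, so both embeddings are onto. The origin of $V$ therefore corresponds to a fixed point of $V'$, where the normal representation is $V'$. The converse is clear.
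\end{proof}

\subsection{The action of $Sp(1)$ on the quaternions}

Let $A$ be the convolution algebra of $Sp(1)\ltimes\mathbb H$, where the group acts by left multiplication. Write $r=|v|$. For $r>0$ the sphere of radius $r$ is a free orbit. An element of $A$ is thus determined by a family of smoothing operators on $L^2(S^3)$, indexed by $r$. Let $e^{i\theta\Lambda}$ be the unitary group on $L^2(S^3)$ induced by right multiplication with $e^{\mathbf i\theta}\in\mathbb H$.

\begin{proposition}\label{prop:exotic}
Conjugation by $e^{ir^2\Lambda^2}$ is an automorphism of $A$. The associated linear equivalence is not geometric near the origin.
\end{proposition}

\begin{proof}
Right multiplication by $e^{\mathbf i\theta}$ is an automorphism of the groupoid. So every $a\in A$ has a rapidly convergent Fourier expansion $a=\sum_{k\in\Z}a_k$ with $[\Lambda,a_k]=ka_k$, and
\[
 e^{ir^2\Lambda^2}a_k\,e^{-ir^2\Lambda^2}=e^{ik^2r^2}a_k\,e^{2ikr^2\Lambda}.
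\]
Put $m(v)=v\mathbf i\bar v\in\mathfrak{sp}(1)$. Since $ve^{2k\mathbf ir^2}=\exp(2k\,m(v))\,v$, multiplication by $e^{2ikr^2\Lambda}$ is translation by a smooth bisection. The derivatives of this bisection, and those of $e^{ik^2r^2}$, grow polynomially in $k$ on compact sets. The sum over $k$ therefore converges in $A$. The same holds for the inverse conjugation, so we have an automorphism.

It fixes the local idempotents coming from $\Ci(Sp(1))$, because these commute with $\Lambda$. Hence $\Phi E_\sigma=E_\sigma$. On equivariant maps from a sphere to $\sigma$, the operator $i\Lambda$ acts by $d\sigma(m)/r^2$. Thus, up to the choice of direction,
\[
 \iota_{E_\sigma}=\exp\big(-i\,d\sigma(m)^2/r^2\big).
\]
If $\Phi$ were geometric, then $\iota_{E\otimes E}\,(\iota_E\otimes\iota_E)^{-1}$ would extend smoothly to the origin for every $E$. For $E=E_{\C^2}$ this map is
\[
 \exp(-2i\,m\otimes m/r^2)=1-2i\,m\otimes m/r^2+O(r^4).
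\]
In suitable complex coordinates, one entry of $m\otimes m/r^2$ is $-(|z_1|^2-|z_2|^2)^2/r^2$. This function is homogeneous of degree two and is not a polynomial. So the map is not smooth.
\end{proof}

\appendix
\section{Tools from invariant theory}

The first assertion below is Schwarz's theorem \cite{Sch1}. The second is a consequence of it due to Malgrange; see \cite{Poe}.

\begin{theorem}\label{thm:schwarz}
Let $V$ be a real representation of a compact Lie group $G$, and let $p=(p_1,\dots,p_n)$ generate the real invariant polynomials. Then $p$ embeds $V/G$ as a closed subset of $\R^n$, and every smooth invariant function is a smooth function of $p$. The smooth equivariant maps from $V$ to a finite-dimensional representation are generated, over the smooth invariant functions, by finitely many homogeneous polynomial ones.
\end{theorem}

Using invariant cut-off functions, we apply this locally on $V/G$. We also need a form of Tannaka--Krein duality with parameters. The use of Weyl's theorem in its proof is in the spirit of \cite{Schr}.

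\begin{lemma}\label{lem:tannaka}
Let $G\subset O(W)$ and $G'\subset O(W')$ be closed subgroups. Let
\[
 T_z:\Hom_G(W^{\otimes k},W^{\otimes l})\to\Hom_{G'}(W'^{\otimes k},W'^{\otimes l}),\qquad k,l\geq0,
\]
be linear bijections between the spaces of complex intertwiners, depending smoothly on a parameter $z$. Assume that they preserve composition, adjoints, tensor products, permutations and the bilinear inner product. Then, locally in $z$, there are isometries $L_z:W\to W'$, depending smoothly on $z$, with $T_z(b)=L_z^{\otimes l}\,b\,(L_z^{-1})^{\otimes k}$. They can be chosen so that $g'\mapsto L_z^{-1}g'L_z$ is an isomorphism $G'\to G$ independent of $z$.
\end{lemma}

\begin{proof}
The inner product composed with its adjoint gives the dimension, so we may identify $W'$ with $W$ isometrically. Raising indices with the inner product reduces the claim to invariant tensors. Complex conjugation of tensors is expressed by adjoints and the inner product. Hence $T_z$ preserves real tensors.

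Let $\xi$ be a finite tuple of real $G$-invariant tensors. By Weyl's first fundamental theorem \cite{Wey}, the $O(W)$-invariant polynomials in such a tuple are spanned by complete contractions. These take the same values on $\xi$ and on $T_z\xi$. Invariant polynomials separate the orbits of a compact group, so $T_z\xi\in O(W)\xi$. By compactness, a single $L\in O(W)$ induces $T_z$ on all invariant tensors.

A closed subgroup of $O(W)$ is the stabilizer of its invariant tensors, since its invariant polynomials separate its orbits on tuples of vectors. Hence $G'=LGL^{-1}$. By the descending chain condition we can choose $\xi$ with stabilizer exactly $G$. The smooth map $z\mapsto T_z\xi\in O(W)\xi\cong O(W)/G$ lifts locally to a smooth map $z\mapsto L_z\in O(W)$. Each $L_z$ lies in the coset $LG$ found above for that value of $z$, so it induces $T_z$.

Finally, $L_{z_0}^{-1}L_z$ lies in the normalizer $N(G)$ of $G$ in $O(W)$. The Lie algebra of $N(G)/G$ is $(\mathfrak o(W)/\mathfrak g)^G$, which is the image of $\mathfrak o(W)^G$. So the centralizer of $G$ maps submersively to $N(G)/G$. After multiplying $L_z$ on the right by a smooth $G$-valued function, we may assume that $L_{z_0}^{-1}L_z$ centralizes $G$ for $z$ near $z_0$. This gives the last claim.
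\end{proof}

\begin{thebibliography}{CDGMW}

\bibitem[Con]{Con} A.~Connes, \emph{Non-commutative differential geometry}, Publ. Math. IH\'ES \textbf{62} (1985).

\bibitem[CDGMW]{CDGMW} S.~Craig, N.~Downey, L.~Goad, M.~Mahoney, and J.~Watts, \emph{Orbit spaces of linear circle actions}, Involve \textbf{12} (2019).

\bibitem[CS]{CS} M.~Crainic and I.~Struchiner, \emph{On the linearization theorem for proper Lie groupoids}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{46} (2013).

\bibitem[Gos]{Gos} D.~Goswami, \emph{Non-existence of genuine (compact) quantum symmetries of compact, connected smooth manifolds}, Adv. Math. \textbf{369} (2020).

\bibitem[GJ]{GJ} D.~Goswami and S.~Joardar, \emph{Non-existence of faithful isometric action of compact quantum groups on compact, connected Riemannian manifolds}, Geom. Funct. Anal. \textbf{28} (2018).

\bibitem[Mrc]{Mrc} J.~Mr\v cun, \emph{On duality between \'etale groupoids and Hopf algebroids}, J. Pure Appl. Algebra \textbf{210} (2007).

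\bibitem[MRW]{MRW} P.~Muhly, J.~Renault, and D.~Williams, \emph{Equivalence and isomorphism for groupoid $C^*$-algebras}, J. Operator Theory \textbf{17} (1987).

\bibitem[PPT]{PPT} M.~J.~Pflaum, H.~Posthuma, and X.~Tang, \emph{On the Hochschild homology of convolution algebras of proper Lie groupoids}, arXiv:2009.03216.

\bibitem[Poe]{Poe} V.~Po\'enaru, \emph{Singularit\'es $C^\infty$ en pr\'esence de sym\'etrie}, Lecture Notes in Math. 510, Springer, 1976.

\bibitem[Ren]{Ren} J.~Renault, \emph{Cartan subalgebras in $C^*$-algebras}, Irish Math. Soc. Bull. \textbf{61} (2008).

\bibitem[Schr]{Schr} A.~Schrijver, \emph{Tensor subalgebras and first fundamental theorems in invariant theory}, J. Algebra \textbf{319} (2008).

\bibitem[Sch1]{Sch1} G.~W.~Schwarz, \emph{Smooth functions invariant under the action of a compact Lie group}, Topology \textbf{14} (1975).

\bibitem[Sch2]{Sch2} G.~W.~Schwarz, \emph{Lifting smooth homotopies of orbit spaces}, Publ. Math. IH\'ES \textbf{51} (1980).

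\bibitem[TT]{TT} X.~Tang and H.-H.~Tseng, \emph{Duality theorems for \'etale gerbes on orbifolds}, Adv. Math. \textbf{250} (2014).

\bibitem[Tre]{Tre} G.~Trentinaglia, \emph{Tannaka duality for proper Lie groupoids}, J. Pure Appl. Algebra \textbf{214} (2010).

\bibitem[Wat]{Wat} J.~Watts, \emph{The differential structure of an orbifold}, Rocky Mountain J. Math. \textbf{47} (2017).

\bibitem[Wey]{Wey} H.~Weyl, \emph{The classical groups}, Princeton University Press, 1939.

\bibitem[Zun]{Zun} N.~T.~Zung, \emph{Proper groupoids and momentum maps: linearization, affinity, and convexity}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{39} (2006).

\end{thebibliography}
\end{document}
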